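\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=.1em}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cns}[equation]{Construction}
\newtheorem{covn}[equation]{Convention}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\iCat}{\mathrm{Cat}_{\infty}}
\newcommand{\stCat}{\mathrm{Cat}_{\mathrm{st}}}
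\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Cexp}{C_{\mathrm{exp}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Thom}{Th}
\DeclareMathOperator*{\colim}{colim}

\title{Exponentiation of coefficient systems via supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Gallauer and Pepin Lehalleur
that the exponentiation $\Cexp$ of a coefficient system $C$ is a coefficient
system. We write the $\infty$-category of sheaves on the group as a colimit of
categories of sheaves with supports, indexed by a symmetric monoidal category of
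smooth schemes and smooth maps. This yields the convolution product, its unit
and all coherences in one step, directly from the axioms.

\medskip\noindent\textit{Keywords:} coefficient system, convolution, exponential
motives, localization.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection*{Exponential sheaves and convolution}

A function $a\colon Y\to\Ga$ on a variety gives rise to cohomology groups, such
as those of the connection $d-da$, which ordinary motives do not account for.
Kontsevich--Soibelman~\cite[\S\,4]{KS} and Fres\'an--Jossen~\cite{FJ} study them
by keeping the target of $a$ as an extra variable. One works with sheaves on
$\Ga$ whose cohomology vanishes, and one multiplies them by additive convolution.

Gallauer and Pepin Lehalleur~\cite{GPL} carry this out in an arbitrary
coefficient system $C$, for $\G=\Ga$ or any group as in
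Convention~\ref{conv:group}. With $\pi$ the structure map of $\G$ and $\mu$ its
addition, they consider
\[
\Cexp(X)=\ker\bigl(\pi_!\colon C(X\times\G)\to C(X)\bigr),\qquad
M*N=\mu_!(M\boxtimes_XN).
\]
Their main theorem~\cite[Theorem~5.22]{GPL} says that $\Cexp$ is a coefficient
system, and that the right adjoint $\Pi\colon C(-\times\G)\to\Cexp$ of the
inclusion is a morphism of coefficient systems for the convolution products. It
also says that both statements hold in the presentable and in the compactly
generated setting.

The hard part is to turn the formula for $*$ into a symmetric monoidal structure
on an $\infty$-category, functorially in $X$. Push-forward along smooth maps is
a left adjoint, so its coherence is automatic, and this takes care of $\mu$. The
unit, however, is a push-forward along the zero section, which is not smooth.

\subsection*{Outline}

We make the zero section smooth by recording supports: it is replaced by the map
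of pairs $(\G,\{0\})\to(\G,\G)$ given by the identity of $\G$. More generally,
let $\cP$ be the category of triples $(Y,Z,a)$, with $Y$ smooth, $Z\subseteq Y$
closed and $a\colon Z\to\G$, and of smooth maps between them. Addition of the
functions $a$ makes $\cP$ symmetric monoidal. We prove
(Proposition~\ref{prop:key}) that
\begin{equation}\label{eq:intro}
C(X\times\G)\ \simeq\ \colim_{(Y,Z,a)\in\cP}C(X\times Y\on X\times Z).
\end{equation}
The reason is that the graph $\Gamma_a$ provides a natural zigzag of smooth maps
\[
(Y,Z)\longleftarrow(Y\times\G,\Gamma_a)\longrightarrow(\G,\G),
\]
whose left arrow induces an equivalence on sheaves with supports. For $\G=\Ga$,
this last fact is a reformulation of the axiom of Tate stability.

The right side of~\eqref{eq:intro} is a localization of a symmetric monoidal
$\infty$-category, and $\Cexp(X)$ is a further localization. One formal lemma
(Lemma~\ref{lem:loc}), applied twice, therefore supplies both monoidal
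structures, both projection formulas and the morphism $\Pi$. The theorem is
proved in this way as Theorem~\ref{thm:main}. The construction also gives the
morphism of coefficient systems $C\to\Cexp$ that is left as an expectation
in~\cite[Remark~5.23]{GPL} (Corollary~\ref{cor:unit}).

The proof uses the axioms of a coefficient system and general category theory.
Exceptional functors appear only in Remark~\ref{rmk:shriek}, where we translate
between our formulas and those above.

\subsection*{Related work}

We know of two earlier routes to the theorem. In~\cite{GPL}, the six operations
are first used to develop exponentiation for triangulated categories. Then a
category of sheaves on smooth $\G$-schemes is localized, following a method of
Drew--Gallauer~\cite{DG}. This produces a non-unital product, and the unit is
recovered from the triangulated theory by Lurie's theorem on quasi-unital
commutative algebras. This is the work closest to ours. We take from it the idea
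of localizing an external product, the twist by a Thom object, and the
elementary treatment of $\Pi$ in Section~\ref{sec:exp}. What we add
is~\eqref{eq:intro}, which makes the triangulated theory and the non-unital
algebra unnecessary.

The second route, sketched in~\cite[\S\,5.1]{GPL}, is to extend $C$ to a lax
symmetric monoidal functor on correspondences and to evaluate it on the
commutative algebra $\G$. The extension theorem is now
available~\cite{LZ,Mann,HM,CLL}, and recent work on exponential motives obtains
convolution in this way~\cite{CHS}. The deduction is short, but it rests on that
theorem. Applying the theorem in turn requires Nagata compactification, proper
base change and the support property~\cite{Ayoub,CD}. None of these is needed
here.

Handling a morphism through an embedding into a smooth scheme, and comparing two
embeddings through their product, is a classical device in duality theory;
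see~\cite[III.8]{RD} and~\cite[Chapter~1]{Ayoub}. Our zigzag is a form of it. A
general $\infty$-categorical theory of pairs of push-forwards which agree up to
Thom twists is due to Fisher~\cite{Fisher}; we do not use it.

\section{Conventions}

\subsection{Algebraic geometry}

Let $B$ be a Noetherian scheme and $\Sch$ the category of $B$-schemes of finite
type. Products are taken over $B$ unless indicated otherwise. A morphism and its
base changes are denoted by the same letter.

\subsection{Category theory}

We take $\iCat$ in a universe large enough to contain all our categories.
Objects of $\CAlg(\stCat)$ are stable symmetric monoidal $\infty$-categories with
biexact product, and morphisms are exact symmetric monoidal functors. We write
$A[W^{-1}]$ for the $\infty$-category obtained from $A$ by universally inverting
a class $W$ of arrows. Such classes always contain the equivalences and are
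closed under composition. We use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:groth} Let $D\colon\Sch\op\to\CAlg(\iCat)$ be a functor and
$\int D\to\Sch$ the associated Cartesian fibration. Its objects are pairs $(Y,M)$
with $M\in D(Y)$, and its arrows are pairs $(h\colon Y\to Y',\,M\to h^*M')$. Then
$\int D\to(\Sch,\times)$ is a symmetric monoidal functor, naturally in $D$. The
product is given on objects and arrows by
$M\boxtimes M'=\pr_1^*M\otimes\pr_2^*M'$, and the fiber over $B$ is the symmetric
monoidal $\infty$-category $D(B)$. (Apply~\cite[Corollary~A.12, Remark~A.13]{DG}
to $D(-)\op$ and pass to opposites; see also~\cite{Ramzi}.)

\item\label{F:adj} A Cartesian fibration whose transition functors have left
adjoints is a coCartesian fibration, with these adjoints as transition
functors~\cite[Corollary~5.2.2.5]{HTT}. A morphism of Cartesian fibrations which
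has a left adjoint on each fiber has a left adjoint relative to the
base~\cite[Proposition~7.3.2.6]{HA}.

\item\label{F:colim} The colimit of a diagram in $\iCat$ is obtained from the
associated coCartesian fibration by inverting the coCartesian
arrows~\cite[Corollary~3.3.4.3]{HTT}.

\item\label{F:prod} The functor $(A,W)\mapsto A[W^{-1}]$ preserves finite
products~\cite[\S\,4.1.7]{HA}.
\end{enumerate}

\section{Coefficient systems}

We recall the axioms and collect the consequences we need. The results of this
section are standard.

\subsection{Definitions}

\begin{defn}\label{defn:cosy}
A functor $C\colon\Sch\op\to\CAlg(\stCat)$, written $f\mapsto f^*$, is a
\emph{coefficient system} if the following hold.
\begin{description}
\item[(Left)] If $f$ is smooth, $f^*$ has a left adjoint $f_\sharp$. The
canonical maps $f_\sharp g^*\to g^*f_\sharp$, for every base change $g$, and
$f_\sharp(f^*M\otimes N)\to M\otimes f_\sharp N$ are invertible (\emph{smooth base
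change} and the \emph{projection formula}).
\item[(Right)] All functors $f^*$ and $M\otimes-$ have right adjoints, denoted
$f_*$ and $\iHom(M,-)$.
\item[(Localization)] We have $C(\emptyset)=0$. If $i\colon Z\to X$ is a closed
immersion with open complement $j$, then $i_*$ is an equivalence from $C(Z)$ onto
$C(X\on Z):=\ker(j^*)$.
\item[(Homotopy and Tate stability)] Let $p\colon X\times\A^1\to X$ be the
projection and $s$ its zero section. Then $p^*$ is fully faithful and
$p_\sharp s_*$ is an equivalence.
\end{description}
A \emph{morphism} of coefficient systems is a natural transformation $\phi$ which
commutes with $f_\sharp$ for smooth $f$, in the sense that the canonical map
$f_\sharp\phi\to\phi f_\sharp$ is invertible.

We call $C$ \emph{presentable} if each $C(X)$ is presentable and the functors
$f^*$ and $M\otimes-$ preserve colimits. We call it \emph{compactly generated} if
moreover each $C(X)$ is compactly generated, with compact unit, and $f^*$ and
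$\otimes$ preserve compact objects. Morphisms are required to preserve colimits in
both cases, and compact objects in the second.
\end{defn}

We let $C(B)$ act on each $C(X)$ by pullback, and $\boxtimes_X$ denotes the
external product of objects on two $X$-schemes. If $h$ is a smooth morphism of
$X$-schemes, the two parts of (Left) combine to show that the canonical map
\begin{equation}\label{eq:kunneth}
(\id\times_Xh)_\sharp(M\boxtimes_XN)\longrightarrow M\boxtimes_Xh_\sharp N
\end{equation}
is invertible.

\begin{covn}\label{conv:group}
From now on $C$ is a coefficient system and $\G\in\Sch$ is a smooth separated
commutative group scheme, with structure map $\pi$, addition $\mu$ and zero
section $0$. As in~\cite{GPL}, we assume that $\pi^*\colon C(X)\to C(X\times\G)$
is fully faithful for every $X$. We put $C_\G:=C(-\times\G)$.
\end{covn}

Since $(\mu,\pr_2)$ is an automorphism of $\G\times\G$, the square
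$\pi\mu=\pi\,\pr_2$ is Cartesian. In particular $\mu$ is smooth.

\subsection{Supports and the Thom object}

\begin{lem}\label{lem:supp}
\begin{enumerate}[(a)]
\item An object which vanishes on each member of an open cover is zero.
\item Let $i\colon Z\to X$ be a closed immersion and $h\colon X'\to X$ a morphism.
There are natural equivalences
\[
h^*i_*\simeq i_*h^*,\qquad M\otimes i_*N\simeq i_*(i^*M\otimes N),\qquad
h_\sharp i_*\simeq i_*h_\sharp\quad(h\text{ smooth}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By (Localization), the unit $K\to i_*i^*K$ is invertible whenever $K$ vanishes off
$Z$. For~(a), reduce by induction to a cover $X=U\cup V$ and take
$Z=X\setminus U\subseteq V$. In~(b), each left side vanishes off $Z$ (or its
preimage) and has the indicated restriction to it. In the third case this is
smooth base change.
\end{proof}

The next lemma is a special case of the stability of Thom objects~\cite[\S\,1.5]{Ayoub},
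\cite[\S\,2.4]{CD}. For $\G=\Ga$, only the first paragraph of its proof is needed.

\begin{lem}\label{lem:thom}
The object $T:=\pi_\sharp0_*\one\in C(B)$ is $\otimes$-invertible. For every section
$s$ of $\pi\colon X\times\G\to X$ we have $\pi_\sharp s_*\simeq T\otimes-$.
\end{lem}

\begin{proof}
Translation by $s$ is an automorphism over $X$, so we may assume $s=0$. By
Lemma~\ref{lem:supp}(b) and (Left),
\[
\pi_\sharp0_*M\simeq\pi_\sharp(\pi^*M\otimes0_*\one)\simeq
M\otimes\pi_\sharp0_*\one\simeq M\otimes T.
\]
Write $T_n$ for the object $T$ of the group $\A^n$. Then $T_1$ is invertible by Tate
stability.

By Lemma~\ref{lem:supp}(b) and~\eqref{eq:kunneth}, $T_n\simeq T_1^{\otimes n}$ is
invertible too. Since $\G$ is smooth, Zariski locally on $B$ there are an open
neighborhood $U\subseteq\G$ of the zero section and an \'etale map $U\to\A^n$ whose
fiber over the origin is that section. Applying $h_\sharp i_*\simeq i_*h_\sharp$ to
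$U\to\G$ and to $U\to\A^n$ shows that $T\simeq T_n$ locally on $B$. By the projection
formula, internal Homs commute with restriction to open subschemes. So the
evaluation $T\otimes\iHom(T,\one)\to\one$ is locally an equivalence, and we conclude
by Lemma~\ref{lem:supp}(a).
\end{proof}

\begin{rmk}\label{rmk:shriek}
The two exceptional functors in the introduction are
\[
\pi_!\simeq T^{-1}\otimes\pi_\sharp,\qquad\mu_!\simeq T^{-1}\otimes\mu_\sharp.
\]
Indeed, for $h$ smooth and separated, relative purity reads
$h_!\simeq h_\sharp(\Thom(\Omega_h)^{-1}\otimes-)$, where the Thom object $\Thom(-)$
of a vector bundle is invertible and compatible with
pullback~\cite[Scholie~1.4.2]{Ayoub}, \cite[Theorem~2.4.50]{CD}. Both $\Omega_\pi$
and $\Omega_\mu$ are pulled back from $\omega=0^*\Omega_{\G/B}$. This gives the
formulas with $\Thom(\omega)$ in place of $T$, and $\pi_!0_*\simeq(\pi0)_!=\id$ then
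shows that $\Thom(\omega)\simeq T$. We work only with the right sides, which the
reader may take as definitions.
\end{rmk}

\subsection{Inverting arrows}

\begin{lem}\label{lem:loc}
Let $A\colon\Sch\op\to\CAlg(\iCat)$ be a functor, and for each $X$ let $W_X$ be a
class of arrows of $A(X)$. Assume:
\begin{enumerate}[(i)]
\item for smooth $f$, the functor $f^*$ has a left adjoint $f_\sharp$ satisfying the
projection formula;
\item these classes are preserved by all $f^*$, by $f_\sharp$ for smooth $f$, and by
tensoring with any object.
\end{enumerate}
Then the localization functors form a morphism $L\colon A\to A[W^{-1}]$ of functors
$\Sch\op\to\CAlg(\iCat)$. Its target satisfies~\textup{(i)}, and $L$ commutes with
$f_\sharp$.
\end{lem}

\begin{proof}
By~(ii), $X\mapsto(A(X),W_X)$ is a functor to commutative monoids in
$\infty$-categories with a class of arrows. So the first claim follows
from~\ref{F:prod}. For smooth $f$, the functor $f_\sharp$ descends to the
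localizations by~(ii). Precomposition with $L$ is fully faithful on functor
categories, so the unit, the counit and the triangle identities descend as well.
Hence the descended functors are adjoint and $L$ commutes with $f_\sharp$. Being
symmetric monoidal, $L$ then takes the projection map for $(M,N)$ to the one for
$(LM,LN)$. As $L$ is essentially surjective, this proves~(i) for $A[W^{-1}]$.
\end{proof}

\section{Exponentiation as a coefficient system}

\subsection{External product with supports}

\begin{defn}
An object of $\cP$ is a triple $(Y,Z,a)$, where $Y\in\Sch$ is smooth over $B$,
$Z\subseteq Y$ is a closed subscheme, and $a\colon Z\to\G$ is any $B$-morphism. A
morphism $(Y,Z,a)\to(Y',Z',a')$ is a smooth $B$-morphism $Y\to Y'$ which restricts to
a morphism $Z\to Z'$ over $\G$. We single out the objects
\[
\bfe=(B,B,0),\qquad\bfg=(\G,\G,\id).
\]
Since $\G$ is commutative, the ordinary category $\cP$ is symmetric monoidal under
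\[
(Y,Z,a)\otimes(Y',Z',a')=\bigl(Y\times Y',\ Z\times Z',\ \mu\circ(a\times a')\bigr),
\]
with unit $\bfe$ and with the constraints of $(\Sch,\times)$. The functor
$\cP\to\Sch$ which remembers $Y$ is symmetric monoidal.
\end{defn}

\begin{cns}\label{cns:E}
Apply~\ref{F:groth} to $C(X\times-)$ and form the fiber product
\[
\widetilde\cE(X):=\cP\times_{\Sch}\textstyle\int C(X\times-)
\]
in $\CAlg(\iCat)$. It is functorial in $X\in\Sch\op$. Its objects are pairs $(P,M)$
with $P=(Y,Z,a)\in\cP$ and $M\in C(X\times Y)$, and its product is
\[
(P,M)\otimes(P',M')=(P\otimes P',M\boxtimes_XM').
\]
Let $\cE(X)$ be the full subcategory of those pairs for which $M$ vanishes off
$X\times Z$. This condition holds for the unit $(\bfe,\one)$. It is stable under
pullback in $X$ and, by Lemma~\ref{lem:supp}(a), under the product. We obtain a
functor
\[
\cE\colon\Sch\op\to\CAlg(\iCat).
\]

The morphisms $h$ of $\cP$ are smooth. So by~\ref{F:adj}, $\widetilde\cE(X)\to\cP$ is
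a coCartesian fibration with transition functors $h_\sharp$. These preserve the
support condition by smooth base change, because
$h^{-1}(Y'\setminus Z')\subseteq Y\setminus Z$. Hence $\cE(X)\to\cP$ is a coCartesian
fibration as well, classified by
\[
F_X\colon\cP\to\iCat,\qquad(Y,Z,a)\mapsto C(X\times Y\on X\times Z),\qquad
h\mapsto h_\sharp.
\]
Let $W_X$ be its class of coCartesian arrows. These are the arrows $(h,M\to h^*M')$
for which the adjoint map $h_\sharp M\to M'$ is invertible.
\end{cns}

\begin{lem}\label{lem:E}
The pair $(\cE,W)$ satisfies the hypotheses of Lemma~\ref{lem:loc}.
\end{lem}

\begin{proof}
Pullbacks preserve $W$ by smooth base change, and tensoring with an object preserves
$W$ by~\eqref{eq:kunneth}. Let $f\colon X'\to X$ be smooth. By~\ref{F:adj}, the
functor $f^*\colon\widetilde\cE(X)\to\widetilde\cE(X')$ has the left adjoint
$(P,M)\mapsto(P,f_\sharp M)$ relative to $\cP$. This adjoint preserves the support
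condition by smooth base change. It preserves coCartesian arrows, as every relative
left adjoint does, since these arrows are characterized by the mapping spaces out of
their source and target.

Finally, let $(P,M)\in\cE(X)$ and $(P',N)\in\cE(X')$, with $P'=(Y',Z',a')$. Their
projection map lies over the identity of $P\otimes P'$, where it is the
map~\eqref{eq:kunneth} for $h=f\times\id_{Y'}$. So it is invertible.
\end{proof}

\subsection{The graph zigzag}

We now have a symmetric monoidal localization $L\colon\cE\to\cE[W^{-1}]$. The fiber
of $\cE(X)$ over $\bfg$ is $C(X\times\G)$, so $L$ restricts to a morphism
\[
\lambda\colon C_\G\to\cE[W^{-1}]
\]
of functors $\Sch\op\to\iCat$. We will show that it is an equivalence.

\begin{cns}
For $P=(Y,Z,a)$, the graph $\Gamma_a$ is closed in $Z\times\G$, hence in $Y\times\G$,
because $\G$ is separated. Define a functor $R\colon\cP\to\cP$ by
\[
RP=(Y\times\G,\ \Gamma_a,\ \pr_\G),\qquad Rh=h\times\id_\G.
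\]
The two projections of $Y\times\G$ are smooth, and $a\circ\pr_Y=\pr_\G$ on
$\Gamma_a$. They therefore define morphisms in $\cP$, natural in $P$:
\begin{equation}\label{eq:zigzag}
P\xleftarrow{\ u_P\ }RP\xrightarrow{\ v_P\ }\bfg.
\end{equation}
\end{cns}

\begin{lem}\label{lem:u}
The functor $F_X(u_P)$ is an equivalence for every $P$, and so is $F_X(v_\bfg)$.
\end{lem}

\begin{proof}
Let $i\colon Z\to Y$ be the inclusion and $s=(\id,a)\colon Z\to Z\times\G$. By
(Localization), the functors $(i\times\id_\G)_*s_*$ and $i_*$ identify $C(X\times Z)$
with the source and the target of $F_X(u_P)=\pi_\sharp$. By
Lemmas~\ref{lem:supp}(b) and~\ref{lem:thom},
\[
\pi_\sharp(i\times\id_\G)_*s_*\simeq i_*\pi_\sharp s_*\simeq i_*(T\otimes-).
\]
So $F_X(u_P)$ is identified with the equivalence $T\otimes-$. For the second claim,
the swap of $\G\times\G$ is the identity on the diagonal. It is therefore an
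automorphism of $R\bfg$, and it exchanges $u_\bfg$ and $v_\bfg$.
\end{proof}

\begin{prop}\label{prop:key}
The morphism $\lambda\colon C_\G\to\cE[W^{-1}]$ is an equivalence.
\end{prop}

\begin{proof}
Fix $X$ and write $F=F_X$ and $\cK=\cE(X)[W_X^{-1}]$. By~\ref{F:colim} there is a
colimit cocone $\ell\colon F\to\cK$ whose component at $\bfg$ is $\lambda$. By
Lemma~\ref{lem:u}, $Fu\colon FR\to F$ is an equivalence of diagrams. Hence
$Fv\circ(Fu)^{-1}$ is a cocone on $F$ with vertex $F(\bfg)$, and there is a functor
$r\colon\cK\to F(\bfg)$ with
\[
r\circ\ell\simeq Fv\circ(Fu)^{-1}.
\]
The naturality of $\ell$ with respect to the transformations $u$ and $v$ gives
equivalences
\[
\ell\circ Fu\simeq\ell R\simeq\lambda\circ Fv
\]
of cocones on $FR$. Thus $\lambda r\circ\ell\simeq\ell$ as cocones on $F$, which means
that $\lambda r\simeq\id_\cK$. On the other hand,
$r\lambda\simeq F(v_\bfg)F(u_\bfg)^{-1}$ is an equivalence by Lemma~\ref{lem:u}. So
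$\lambda$ has both a right and a left inverse.
\end{proof}

\subsection{Convolution product}

\begin{defn}
As $T$ comes from the final object $B$ of $\Sch$, tensoring with $T^{-1}$ is an
autoequivalence of the functor $C_\G\colon\Sch\op\to\iCat$. We transport the
symmetric monoidal structure of $\cE[W^{-1}]$ along the equivalence
\[
\iota:=\lambda(T^{-1}\otimes-)\colon C_\G\xrightarrow{\ \sim\ }\cE[W^{-1}].
\]
The result is a lift $C_\G^*\colon\Sch\op\to\CAlg(\iCat)$ of $C_\G$, whose product we
denote by $*$.
\end{defn}

\begin{prop}\label{prop:conv}
The functor $C_\G^*$ is a coefficient system. Its unit is $0_*\one$, and its product
is given, naturally in $M$ and $N$, by
\begin{equation}\label{eq:conv}
M*N\simeq T^{-1}\otimes\mu_\sharp(M\boxtimes_XN)\simeq\mu_!(M\boxtimes_XN).
\end{equation}
\end{prop}

\begin{proof}
Addition is a morphism $\mu\colon\bfg\otimes\bfg\to\bfg$ in $\cP$, and $L$ inverts its
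coCartesian lifts. So $\lambda M\otimes\lambda N\simeq\lambda\mu_\sharp(M\boxtimes_XN)$.
By the projection formula,
\[
\iota M\otimes\iota N\simeq\lambda\bigl(T^{-2}\otimes\mu_\sharp(M\boxtimes_XN)\bigr)
\simeq\iota\bigl(T^{-1}\otimes\mu_\sharp(M\boxtimes_XN)\bigr),
\]
which is~\eqref{eq:conv}. For $K\in C(X)$, Lemma~\ref{lem:thom} provides coCartesian
arrows
\[
(\bfe,K)\longleftarrow(R\bfe,\ T^{-1}\otimes0_*K)\longrightarrow
(\bfg,\ T^{-1}\otimes0_*K)
\]
over~\eqref{eq:zigzag}. Hence, naturally in $K$,
\begin{equation}\label{eq:unit}
L(\bfe,K)\simeq\iota(0_*K).
\end{equation}
The case $K=\one$ identifies the unit.

By~\eqref{eq:conv} the product is biexact, and $M*-$ has the right adjoint
$\pr_{2*}\iHom(\pr_1^*M,\mu^*(T\otimes-))$. The projection formula holds by
Lemmas~\ref{lem:loc} and~\ref{lem:E}. The remaining axioms do not involve the product,
and they are those of $C$ for the schemes $X\times\G$.
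\end{proof}

\subsection{Exponentiated coefficient system}\label{sec:exp}

So far we have not used that $\pi^*$ is fully faithful. We do so now.

\begin{defn}
Let $\Cexp(X)\subseteq C_\G(X)$ be the full stable subcategory
$\ker(\pi_\sharp)=\ker(\pi_!)$. Call an object of $C_\G(X)$ \emph{constant} if it lies
in the essential image of $\pi^*$, and define $\Pi$ by the fiber sequence
\begin{equation}\label{eq:Pi}
\Pi M\to M\to\pi^*\pi_\sharp M.
\end{equation}
\end{defn}

Since $\pi^*$ is fully faithful, $\Pi$ takes values in $\Cexp(X)$ and its kernel
consists of the constant objects. By adjunction, all maps from an object of $\Cexp(X)$
to a constant object vanish. So $\Pi$ is right adjoint to the inclusion of $\Cexp(X)$.

\begin{lem}\label{lem:stable}
The subcategories $\Cexp(X)$ and the subcategories of constant objects are both
preserved by all $f^*$, by $f_\sharp$ for smooth $f$, and by $-*N$ for any
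$N\in C_\G(X)$.
\end{lem}

\begin{proof}
The functors $f^*$ and $f_\sharp$ commute with $\pi^*$ and with $\pi_\sharp$, by
functoriality or by smooth base change. From~\eqref{eq:conv} and~\eqref{eq:kunneth} we
get
\[
\pi_\sharp(M*N)\simeq T^{-1}\otimes\pi_\sharp M\otimes\pi_\sharp N.
\]
Smooth base change for the Cartesian square $\pi\mu=\pi\,\pr_2$ gives
\[
\pi^*K*N\simeq T^{-1}\otimes\mu_\sharp\pr_2^*(\pi^*K\otimes N)\simeq
\pi^*\bigl(T^{-1}\otimes\pi_\sharp(\pi^*K\otimes N)\bigr).\qedhere
\]
\end{proof}

\begin{thrm}[Gallauer--Pepin Lehalleur]\label{thm:main}
Let $C$ and $\G$ be as in Convention~\ref{conv:group}. The subfunctor
$\Cexp\subseteq C_\G$ underlies a coefficient system with product
$\mu_!(-\boxtimes_X-)$ and unit $\Pi0_*\one$, and $\Pi$ underlies a morphism of
coefficient systems $C_\G^*\to\Cexp$. If $C$ is presentable (resp.\ compactly
generated), then so are $C_\G^*$ and $\Cexp$, and $\Pi$ is a morphism of presentable
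(resp.\ compactly generated) coefficient systems.
\end{thrm}

\begin{proof}
\emph{The monoidal structure.} Let $W'_X$ be the class of arrows of $C_\G(X)$ with
constant cofiber. These are the arrows inverted by $\Pi$, and they include the counits
$\Pi M\to M$. Hence the composite
\[
\Cexp\subseteq C_\G\to C_\G[W'^{-1}]
\]
is an equivalence of functors on $\Sch\op$, with inverse induced at each $X$ by $\Pi$.
By Proposition~\ref{prop:conv} and Lemma~\ref{lem:stable}, we may apply
Lemma~\ref{lem:loc} to $(C_\G^*,W')$. It makes $\Pi\colon C_\G^*\to\Cexp$ a morphism of
functors to $\CAlg(\iCat)$ which commutes with $f_\sharp$, and it gives the projection
formula in $\Cexp$. The unit is $\Pi0_*\one$. The product of $M,N\in\Cexp(X)$ is
$\Pi(M*N)$, which is $M*N$ by Lemma~\ref{lem:stable}. In particular it is biexact, so
$\Cexp$ takes values in $\CAlg(\stCat)$.

\emph{The other axioms.} The full subfunctor $\Cexp\subseteq C_\G$ is stable under
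$f_\sharp$, so it inherits smooth base change. It also inherits the homotopy axiom and
the vanishing on $\emptyset$. The right adjoints required by (Right) are those of
$C_\G^*$ followed by $\Pi$.

Let $i\colon Z\to X$ be a closed immersion with open complement $j$. By
Lemma~\ref{lem:supp}(b), the fully faithful functor $i_*$ commutes with $\pi_\sharp$,
so it restricts to $\Cexp$. If $M\in\Cexp(X)$ and $j^*M=0$, then $M\simeq i_*i^*M$ with
$i^*M\in\Cexp(Z)$. This proves (Localization). For the same reason, $\pi_\sharp$
intertwines the autoequivalences $p_\sharp s_*$ of $C_\G(X)$ and of $C(X)$. The first
therefore restricts to an autoequivalence of $\ker(\pi_\sharp)$, which is Tate
stability.

\emph{Presentability.} Let $C$ be presentable. Then so is $C_\G^*$,
by~\eqref{eq:conv}. As the kernel of a colimit-preserving functor between presentable
$\infty$-categories, $\Cexp(X)$ is presentable and closed under colimits in
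$C_\G(X)$~\cite[Proposition~5.5.3.13]{HTT}. So its pullback functors and its product
preserve colimits. The functor $\Pi$ does too, by~\eqref{eq:Pi}.

\emph{Compact generation.} Let $C$ be compactly generated. Each $h_\sharp$ preserves
compact objects because its right adjoint preserves colimits, and so does the
equivalence $T^{-1}\otimes-$. By~\eqref{eq:conv}, compact objects are then stable under
$*$. The unit $0_*\one$ is compact, since by (Localization) it is the cofiber of
$j_\sharp\one\to\one$, where $j$ is the complement of the zero section. So $C_\G^*$ is
compactly generated.

If $K\in C_\G(X)$ is compact, then by~\eqref{eq:Pi} the object $\Pi K$ is compact in
$C_\G(X)$, hence in $\Cexp(X)$. Every $M\simeq\Pi M$ in $\Cexp(X)$ is a filtered colimit
of such objects. Thus $\Cexp(X)$ is compactly generated, and its compact objects are the
retracts of the objects $\Pi K$. They include the unit and are stable under $*$ and
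$f^*$, because $\Pi$ is symmetric monoidal and commutes with $f^*$.
\end{proof}

\subsection{Complements}

\begin{cor}\label{cor:unit}
The functors $0_*$ and $\Pi0_*$ underlie morphisms of coefficient systems
$C\to C_\G^*$ and $C\to\Cexp$.
\end{cor}

\begin{proof}
By~\ref{F:groth}, the inclusion of the fiber over the unit $\bfe\in\cP$ is a morphism
$C\to\cE$ of functors to $\CAlg(\iCat)$. It commutes with $f_\sharp$, which is computed
fiberwise in $\cE$. Compose it with $\iota^{-1}L$ and with $\Pi$, which are symmetric
monoidal and commute with $f_\sharp$, and use~\eqref{eq:unit}.
\end{proof}

\begin{rmk}
Our symmetric monoidal structures agree with those of~\cite{GPL}. There one starts from
the non-unital symmetric monoidal $\infty$-category of pairs $(b,M)$, with
$b\colon V\to X\times\G$ smooth and $M\in C(V)$. One localizes it along
$(b,M)\mapsto b_\sharp M$ and twists by $T$ as we did.

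Let $\cE'\subseteq\cE$ be the part lying over the triples $(Y,Y,a)$ with $a$ smooth. It
is closed under the product. As $\bfg$ is final among these triples,
$\cE'[W^{-1}]\simeq C_\G$ by~\ref{F:colim}. Now $\cE'$ maps to $\cE$, and it maps to the
category of pairs by $V=X\times Y$. Both maps are non-unital symmetric monoidal and
natural in $X$, and both induce the identity of $C_\G$ after localization. So the two
non-unital structures on $C_\G$ agree, and hence so do the unital
ones~\cite[Corollary~5.4.4.7]{HA}. In both constructions, the structure on $\Cexp$ is
the one for which the localization $\Pi$ is symmetric monoidal.
\end{rmk}

\begin{rmk}
A footnote in~\cite{GPL} states that $\G$ need not be separated. This case reduces to
ours. The identity component $\G^0$ is an open subgroup scheme, and it is
separated~\cite[Exp.~VI$_{\mathrm B}$, 3.10 and~5.5]{SGA3}. By spreading out and
Noetherian induction, stratify $\G\setminus\G^0$ by finitely many subschemes $S$ such
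that $S\times\G^0$ is also closed in $S\times\G$. The corresponding idempotent of
$\one\in C(S\times\G)$ restricts to $1$ on the zero section and to $0$ on the
tautological section. It is pulled back from $S$ because $\pi^*$ is fully faithful, so
$C(S)=0$. By (Localization), $C$ vanishes on all schemes over $\G\setminus\G^0$.
Therefore $C(X\times\G^n)\simeq C(X\times(\G^0)^n)$ for all $X$ and $n$, and we may
replace $\G$ by $\G^0$.
\end{rmk}

\phantomsection
\end{document}
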